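\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\vac}{|0\rangle}
\newcommand{\T}{{\mathsf{T}}}
\newcommand{\rO}{\mathrm{O}}
\DeclareMathOperator{\Sp}{Sp}
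\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Tomography of Gaussian Channels]{Optimal Tomography of Bosonic Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, the number of queries needed to learn a bosonic Gaussian channel in the energy-constrained diamond norm. The analogous problem for Gaussian states was recently solved. For channels, though, the available bounds required prior control of the unknown parameters and were not known to be sharp, even in the unitary case.

For $m$ modes, probes with at most $N$ photons on average, and error $\varepsilon$ on inputs with at most $E\geq 1$ photons on average, we prove that the answer is $\Theta\big(m^2(1+E/N)/\varepsilon^2\big)$. We also find the answer for Gaussian unitaries, again in all four parameters. The upper bounds are attained by non-adaptive protocols that need no bound on gain, noise, squeezing or displacement. The lower bounds hold for all adaptive protocols.
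\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Bosonic Gaussian channels are the standard models for loss, amplification, thermal noise, interferometry and squeezing in quantum optics. Such a channel on $m$ modes is described by $O(m^2)$ real numbers, and methods for recovering these numbers from the response to coherent light go back more than a decade \cite{Lobino,Wang}. A more recent question is how many uses of a device are needed to guarantee a prescribed worst-case accuracy. In finite dimensions, sharp answers are known for unitaries \cite{HKOT} and, in a wide range of parameters, for channels \cite{CGOYZ}. For Gaussian \emph{states}, the answer was recently shown to be $\Theta(m^2/\varepsilon^2)$ \cite{CFG}.

For Gaussian channels, though, the optimal cost has remained unknown. The problem is raised in \cite{GMZFL} and appears among the open problems of the survey \cite{Mele}. Several features keep the finite-dimensional methods from applying directly. The parameter space and its symmetry groups are not compact, the energy of the probes is a second resource, and the different parameters of one channel must be learned to very different accuracies. The present paper determines the optimal cost, both for all Gaussian channels and for Gaussian unitaries.

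\subsection{Tomography under an energy constraint}
We first state the problem. Let $\sF_m=L^2(\bR^m)$ be the Hilbert space of $m$ modes, and let $\bn$ be its total photon number operator. A \emph{Gaussian channel} on $m$ modes sends the Gaussian state with mean $\mu$ and covariance $\Sigma$ to the one with mean $\mathsf X\mu+d$ and covariance $\mathsf X\Sigma \mathsf X^\T+\mathsf Y$. The only condition on $(\mathsf X,\mathsf Y,d)$ is complete positivity. Accuracy is measured by the energy-constrained diamond distance \cite{Shirokov,Winter},
\[
\dist_E(\Phi,\Phi')=\frac12\sup_{\tr(\varrho\,\bn)\leq E}\big\|\big((\Phi-\Phi')\otimes\mathrm{id}\big)(\varrho)\big\|_1 ,
\]
where $\varrho$ runs over states of the input together with an arbitrary reference system.

A \emph{protocol with $k$ queries} prepares a state of $\sF_m$ and a separable quantum memory, applies the unknown channel $\Phi$ to $\sF_m$ a total of $k$ times with arbitrary known channels in between, and makes a final measurement whose outcome is a channel $\widehat\Phi$. It has \emph{probe energy $N$} if, for every $\Phi$ in the class under consideration, the input of each query has mean photon number at most $N$. It is \emph{non-adaptive} if it applies $\Phi^{\otimes k}\otimes\mathrm{id}$ to a fixed state and then measures.

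Let $Q_{\mathrm{ch}}(m,E,N,\varepsilon)$ be the least $k$ for which some protocol of probe energy $N$ achieves
\[
\Pr\big[\dist_E(\widehat\Phi,\Phi)\leq\varepsilon\big]\geq 2/3
\]
for every Gaussian channel $\Phi$ on $m$ modes. Define $Q_{\mathrm{un}}(m,E,N,\varepsilon)$ in the same way for the class of unitary Gaussian channels.

\subsection{Relationship with earlier work}
The first guarantee in the distance $\dist_E$ is due to Fanizza, Iyer, Lee, Mele and Mele \cite{FILMM}. They treat Gaussian unitaries whose symplectic matrix has norm at most a known number $z$. Their algorithm is computationally efficient and uses only Gaussian operations. Its query bound, as recorded in \cite[\S10.30.38]{Senge}, is $O(m^5z^8E^2N^{-1/2}\varepsilon^{-4})$ for $N\geq(2m)^{4/3}$, and $2m+2$ queries suffice in the limit $N\to\infty$. The recent report \cite[\S10.30.38]{Senge} takes up non-unitary channels, under prior bounds on $\|\mathsf X\|$ and $\|\mathsf Y\|$. State preparation is a special case of the problem, so \cite{CFG} gives $Q_{\mathrm{ch}}=\Omega(m^2/\varepsilon^2)$. We know of no earlier matching bounds for either class.

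Our proofs use several existing ideas. Chen, Fanizza, Girardi, Lami, Mele, Walter and Witteveen \cite{CFG} analyzed a covariant measurement of pure Gaussian states, and they used the duality of Kashiwara and Vergne \cite{KV} to reduce mixed Gaussian states to pure ones. In finite dimensions, the reduction of channel tomography to tomography of a Stinespring isometry is due to Chen, Yu and Zhang \cite{CYZ}; see also \cite{GMZFL,YNUTM}. Proposition~\ref{prop:env} below is a Gaussian counterpart of that reduction, with control of the probe energy. One of our probes adapts Jordan's quantum gradient estimation \cite{Jordan}, and we measure the displacement with two-mode squeezed light as in \cite{DLP,FILMM}. The lower bounds adapt polynomial dimension counting \cite{FGGS}, which also underlies the lower bound of \cite{HKOT}, to a constraint on mean energy.

\subsection{Main results and outline of the paper}
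We write $a\lesssim b$ if $a\leq Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Our main result is:

\begin{thm}[Theorems \ref{thm:upper} and \ref{thm:lower}]\label{thm:main}
There is an absolute constant $\varepsilon_0>0$ such that for all $m\geq1$, $E\geq1$, $N>0$ and $0<\varepsilon\leq\varepsilon_0$,
\begin{align}
Q_{\mathrm{ch}}(m,E,N,\varepsilon)&\asymp\frac{m^2}{\varepsilon^2}\left(1+\frac EN\right),\label{eq:ch}\\
Q_{\mathrm{un}}(m,E,N,\varepsilon)&\asymp m+\frac{m^2E}{N\varepsilon^2}+\frac{m^2\sqrt{E\min(N,m)}}{N\varepsilon}.\label{eq:un}
\end{align}
Both upper bounds are attained by non-adaptive protocols.
\end{thm}

In particular, when probes and test inputs have the same energy, a Gaussian channel costs $\Theta(m^2/\varepsilon^2)$ queries, no more than a Gaussian state. Energy beyond $N=E$ does not help for general channels, whereas it brings the cost for unitaries down to $\Theta(m)$. The theorem concerns queries only. Our protocols use joint non-Gaussian operations, and we make no claim about their computational cost.

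In \S\ref{sec:channels}, we write a Gaussian channel in terms of a symplectic matrix acting on the system and an environment, and we give accuracies for the blocks of that matrix which suffice to control $\dist_E$. Section~\ref{sec:dual} uses the dual pair formed by the symplectic group and the group $\rO(k)$ that mixes the queries. The main point is to trade invariance under the non-compact group of the environment for invariance under the compact orthogonal group. This lets us design protocols as though the environment could be measured and the energy could be divided among the queries at will. Section~\ref{sec:probes} constructs the probes, and \S\ref{sec:upper} assembles them. In \S\ref{sec:lower}, we prove the lower bounds by following the mean polynomial degree of the state of a protocol, viewed as a function of the unknown parameters.

\section{Gaussian channels and their distance}\label{sec:channels}
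\subsection{The symplectic group and quadratic Hamiltonians}
We begin with notation and standard facts, for which \cite{Folland} is a general reference. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the operator and Frobenius norms. On $\sF_q$ we have the vacuum $\vac$, the quadratures $\mathbf R=(x_1,p_1,\dots,x_q,p_q)^\T$ with $[\mathbf R_j,\mathbf R_l]=i\Omega_{jl}$, the operators $a_j=(x_j+ip_j)/\sqrt2$, and $\bn=\sum a_j^*a_j$. Put $G_q=\Sp(2q,\bR)$. Every $g\in G_q$ satisfies $\|g^{-1}\|=\|g\|$. For $g\in G_q$ and $d\in\bR^{2q}$, the unitaries $U_g$ and $D(d)$ are determined up to phase by
\[
U_g^*\mathbf RU_g=g\mathbf R,\qquad D(d)^*\mathbf RD(d)=\mathbf R+d.
\]
The state $D(d)U_g\vac$ has mean $d$ and covariance $gg^\T$. We set $\Delta(g)=gg^\T-I$.

The Lie algebra of $G_q$ is $\fk_q\oplus\fp_q$. Here $\fk_q$ consists of the antisymmetric matrices commuting with $\Omega$ and has dimension $q^2$, while $\fp_q$ consists of the symmetric matrices anticommuting with $\Omega$ and has dimension $q(q+1)$. Put $H(X)=\frac12\mathbf R^\T\Omega^\T X\mathbf R$. Then $X\mapsto-iH(X)$ is the differential of the Weil representation, so that $U_{\exp X}=e^{-iH(X)}$ up to phase, and
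\begin{equation}\label{eq:H}
U_g^*H(X)U_g=H(g^{-1}Xg),\qquad \langle0|U_g^*H(X)U_g\vac=\tfrac14\tr(\Omega^\T Xgg^\T).
\end{equation}
The orthogonal matrices $u\in G_q$ form a copy of $\mathrm U(q)$, and $U_u$ may be normalized to act by $u^{\otimes j}$ on the $j$-photon space $\mathrm{Sym}^j\bC^q$. For $X\in\fk_q$, up to an additive constant, $H(X)=\sum A_{jl}a_j^*a_l$ with $A$ Hermitian, linear in $X$, and $\|A\|=\|X\|$. For $B\in\fp_q$,
\[
H(B)=K_B+K_B^*,\qquad K_B=\tfrac12\sum_{j,l} Z_{jl}a_ja_l ,
\]
where $Z$ is complex symmetric and real-linear in $B$, with $\|Z\|=\|B\|$ and $\|Z\|_F^2=\frac12\|B\|_F^2$. The same norm relations hold for corresponding blocks of modes. The commutation relations give
\begin{equation}\label{eq:comm}
[K_B,K_B^*]=\tfrac14\|B\|_F^2+\sum_{j,l}(Z^*Z)_{jl}\,a_j^*a_l .
\end{equation}

\begin{prop}\label{prop:K}
If $\psi$ is a unit vector with exactly $j$ photons, possibly entangled with a reference system, then
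\[
\|K_B\psi\|^2\leq j\|B\|_F^2+j^2\|B\|^2,\qquad \|K_B^*\psi\|^2\lesssim (j+1)\|B\|_F^2+j^2\|B\|^2 .
\]
\end{prop}
\begin{proof}
For a unit vector $\phi$ with $j-2$ photons, $2\langle\phi,K_B\psi\rangle=\sum_l\langle\sum_i\overline{Z}_{il}a_i^*\phi,\,a_l\psi\rangle$. We have $\sum_l\|a_l\psi\|^2=j$ and
\[
\sum_l\Big\|\sum_i\overline Z_{il}a_i^*\phi\Big\|^2=\|Z\|_F^2+\sum_l\Big\|\sum_iZ_{il}a_i\phi\Big\|^2\leq\|Z\|_F^2+j\|Z\|^2 .
\]
The first bound follows from the Cauchy--Schwarz inequality, and the second then follows from Equation~\eqref{eq:comm}.
\end{proof}

We also use the usual net bound. If a random real $2q\times2q$ matrix $\Gamma$ satisfies $\bE e^{\tau v^\T\Gamma w}\leq e^{\tau^2\sigma^2/2}$ for all unit vectors $v,w$ and all real $\tau$, then a union bound over two $\frac14$-nets gives
\begin{equation}\label{eq:net}
\Pr\big[\|\Gamma\|>r\big]\leq 9^{4q}e^{-r^2/(8\sigma^2)}.
\end{equation}

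\subsection{Dilations and weighted norms}
Let $n\geq m$, and regard the last $n-m$ of $n$ modes as an environment. For $(g,d)\in G_n\ltimes\bR^{2n}$, let $\Phi_{g,d}$ be the channel obtained from the isometry
\[
\psi\longmapsto D(d)U_g(\psi\otimes\vac)
\]
by tracing out the environment. Every Gaussian channel on $m$ modes has a Gaussian unitary dilation with at most $2m$ environment modes in a pure Gaussian state \cite{CEGH1,CEGH2}. It is therefore of the form $\Phi_{g,d}$ with $n=3m$. The unitary Gaussian channels are the $\Phi_{g,d}$ with $n=m$. From now on, $n$ is one of these two numbers.

Let $P$ be the projection of $\bR^{2n}$ onto its first $2m$ coordinates, and write $X_{11}$ for the corresponding block of a matrix $X$. For $\ell\geq1$, define
\[
\Lambda_\ell=\sqrt\ell\,P+(I-P),\qquad \|X\|_\ell=\|\Lambda_\ell X\Lambda_\ell\|.
\]
This norm increases with $\ell$. The bound $\|X\|_\ell\leq1$ implies $\|X_{11}\|\leq\ell^{-1}$, $\|PX\|\leq\ell^{-1/2}$, $\|XP\|\leq\ell^{-1/2}$ and $\|X\|\leq1$. Also,
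\begin{equation}\label{eq:ideal}
\|XYX'\|_\ell\leq\|X\|_\ell\,\|Y\|\,\|X'\|_\ell .
\end{equation}
Finally, let
\[
b(h)=\tfrac12\big(\Delta(h)_{11}+\Omega\,\Delta(h)_{11}\,\Omega\big)
\]
be the orthogonal projection of $\Delta(h)_{11}$ onto $\fp_m$.

\subsection{A criterion for two channels to be close}
The next proposition lists what a protocol has to achieve. It involves only the relative error, which is why no prior bound on $(g,d)$ will be needed.

\begin{prop}\label{prop:close}
Let $E\geq1$, $0<\theta\leq1$ and $\lambda=E/\theta^2$. Suppose that $h=\hat g^{-1}g$ and $y=\hat g^{-1}(d-\hat d)$ satisfy
\begin{equation}\label{eq:goal}
\begin{gathered}
\|h-I\|_\lambda\lesssim1,\qquad\|\Delta(h)\|_F\lesssim\theta,\qquad\|b(h)\|_F\lesssim\lambda^{-1/2},\\
|\Lambda_\lambda y|\lesssim1,\qquad|y|\lesssim\theta .
\end{gathered}
\end{equation}
Then $\dist_E(\Phi_{g,d},\Phi_{\hat g,\hat d})\lesssim\theta$, with a constant depending only on those in \eqref{eq:goal}.
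\end{prop}
\begin{proof}
Write $h=e^Bu$ with $B\in\fp_n$ and $u$ orthogonal, and put $\Delta=\Delta(h)$. By \eqref{eq:ideal}, $\|\Delta\|_\lambda\lesssim1$. Since $\|h^{\pm1}\|\lesssim1$, we have
\[
2B=\log(I+\Delta)=\Delta+\Delta Y\Delta\qquad\text{with }\|Y\|\lesssim1 .
\]
Hence $\|B\|_\lambda\lesssim1$ and $\|B\|_F\lesssim\theta$. As $B_{11}\in\fp_m$, we also get
\[
\|B_{11}\|_F\lesssim\|b(h)\|_F+\|P\Delta\|\,\|\Delta\|_F\lesssim\lambda^{-1/2}.
\]
Applying \eqref{eq:ideal} twice more gives $\|e^{-B}-I\|_\lambda\lesssim1$ and then $\|u-I\|_\lambda\lesssim1$.

It suffices to consider a pure input $\psi$, including the reference system, of mean photon number at most $E$. Put $\Psi=\psi\otimes\vac$. Up to phase, $(D(\hat d)U_{\hat g})^*D(d)U_g$ is the product $D(y)e^{-iH(B)}U_u$. It is therefore enough to show that each of the three factors moves $\Psi$ by $O(\theta)$ in norm.

If $\psi_j$ is the $j$-photon component of $\psi$, then $\langle\Psi,U_u\Psi\rangle=\sum_j\langle\psi_j,u_{11}^{\otimes j}\psi_j\rangle$. The matrix $u_{11}$ is a contraction, so $\|u_{11}^{\otimes j}-I\|\leq j\|u_{11}-I\|$. Thus
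\[
\|(U_u-1)\Psi\|^2\leq2E\|u_{11}-I\|\lesssim E/\lambda=\theta^2 .
\]

For the other factors we use $\|(e^{-iH}-1)\phi\|\leq\|H\phi\|$. The generator of $D(y)$ is linear in the $a_j$ and $a_j^*$, and the $a_j$ of the environment annihilate $\Psi$. This gives $\|(D(y)-1)\Psi\|\lesssim\sqrt E\,|Py|+|y|\lesssim\theta$.

Finally, let $\Psi'$ be the component of $\Psi$ with at most $\lambda$ photons. Then $\|\Psi-\Psi'\|^2\leq E/\lambda=\theta^2$. We have $K_B\Psi'=K_{B_{11}}\Psi'$, so Proposition~\ref{prop:K} and Equation~\eqref{eq:comm} give
\begin{align*}
\|K_B\Psi'\|^2&\leq E\|B_{11}\|_F^2+\lambda E\|B_{11}\|^2\lesssim\theta^2,\\
\|K_B^*\Psi'\|^2&\leq\|K_B\Psi'\|^2+\|B\|_F^2+E\|BP\|^2\lesssim\theta^2 .
\end{align*}
Hence $\|(e^{-iH(B)}-1)\Psi\|\leq\|H(B)\Psi'\|+2\theta\lesssim\theta$.
\end{proof}

\section{The symplectic--orthogonal dual pair}\label{sec:dual}
\subsection{The Kashiwara--Vergne decomposition}
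The group $\rO(k)$ acts on $\sF_q^{\otimes k}=L^2(\bR^{q\times k})$ by $(\rho(o)f)(x)=f(xo)$. This action commutes with every $U_g^{\otimes k}$, preserves the total photon number, and fixes the vacuum. If the $q$ modes are divided into two sets, it is the tensor product of the actions for the two sets. The theorem of Kashiwara and Vergne \cite{KV} states that, for all $q,k\geq1$, in the isotypic decomposition
\begin{equation}\label{eq:KV}
\sF_q^{\otimes k}=\bigoplus_{\sigma\in\widehat{\rO(k)}}\sigma\otimes\cD_\sigma
\end{equation}
the nonzero $\cD_\sigma$ are irreducible and pairwise inequivalent representations of the metaplectic double cover of $G_q$.

\subsection{The covariant measurement of pure Gaussian states}
We call a measurement with outcomes in a group, together with a failure symbol $\bot$, \emph{covariant} if acting on an arbitrary state by a group element translates the law of the outcome on the left by that element, with $\bot$ fixed. The following measurement is the one used in \cite{CFG}. We include a proof because we need its accuracy in operator norm, already for $k=O(q)$.

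\begin{prop}\label{prop:meas}
There is an absolute constant $C_0\geq8$ with the following property. For $k\geq C_0q$, there is a covariant measurement on $\sF_q^{\otimes k}$ whose outcome in the state $(U_g\vac)^{\otimes k}$ is, with probability at least $0.95$, an element $\hat g\in G_q$ such that
\[
\|\Delta(\hat g^{-1}g)\|<\sqrt{C_0q/k},\qquad\text{and hence}\quad\|\hat g^{-1}g\|<2 .
\]
\end{prop}
\begin{proof}
Realize $G_q/\mathrm U(q)$ as the set of complex symmetric matrices $Z$ with $\|Z\|<1$. Its invariant measure is $\det(I-ZZ^*)^{-q-1}dZ$. If $h$ has singular values $e^{\pm r_j}$ with $r_j\geq 0$, then its image $Z$ has singular values $\tanh r_j$, and
\[
|\langle0|U_h\vac|^{2k}=\prod_j(\cosh r_j)^{-k}=\det(I-ZZ^*)^{k/2}.
\]
For $k\geq8q$ this function is integrable, since $a:=k/2-q-1\geq k/4$. So the space of $\rO(k)$-invariants, which is irreducible by \eqref{eq:KV}, is square integrable. If $d_k$ is its formal degree, the Schur orthogonality relations \cite[\S14.3]{Dixmier} show that
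\[
d_k\big(U_{\hat g}\vac\langle0|U_{\hat g}^*\big)^{\otimes k}\,d\hat g
\]
integrates to the projection onto that space. Assigning the complementary projection to $\bot$ gives a covariant measurement.

In the state $(U_g\vac)^{\otimes k}$, the image $Z$ of $h=\hat g^{-1}g$ has density proportional to $\det(I-ZZ^*)^a$. This density is even, and the function
\[
-\log\det(I-ZZ^*)-\|Z\|_F^2=\sum_{j\geq2}\tfrac1j\tr\big((ZZ^*)^j\big)
\]
is convex. By the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL}, a real linear functional $f$ of norm at most $1$ has variance at most $1/(2a)$ under this density and under each of its exponential tilts. Hence $\bE e^{\tau f}\leq e^{\tau^2/(4a)}$. By \eqref{eq:net}, $\|Z\|\lesssim\sqrt{q/k}$ with probability at least $0.95$. Since $\|\Delta(h)\|=2\|Z\|/(1-\|Z\|)$, the assertion follows for $C_0$ large.
\end{proof}

\subsection{Removing the environment}
Let $k\geq2$. For $(g,d)\in G_n\ltimes\bR^{2n}$, put
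\[
\omega(g,d)=U_g^{\otimes(k-1)}\otimes D(\sqrt k\,d)U_g ,
\]
acting on $\sF_n^{\otimes k}$. We refer to the $k$ tensor factors as \emph{slots}. A \emph{covariant scheme} consists of a unit vector $\psi\in\sF_m^{\otimes k}\otimes\cA$, with $\cA$ an auxiliary Hilbert space, and a measurement on $\sF_n^{\otimes k}\otimes\cA$ that is covariant for $\omega$. Its \emph{output at $(g,d)$} is the channel $\Phi_{\hat g,\hat d}$, where $(\hat g,\hat d)$ is the outcome in the state $\omega(g,d)(\psi\otimes\vac)$. On $\bot$, the output is the identity channel. A scheme is allowed to measure the environments and to put most of its photons into a few slots, neither of which a protocol may do.

\begin{prop}\label{prop:env}
Suppose that the vector $\psi$ of a covariant scheme has total mean photon number $T$ in its $k$ slots. Then there is a non-adaptive protocol with $k$ queries and probe energy $T/k$ whose output on $\Phi_{g,d}$ has the same law as the output of the scheme at $(g,d)$, for every $(g,d)$.
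\end{prop}
\begin{proof}
Choose $o_0\in\rO(k)$ sending $(1,\dots,1)^\T$ to $(0,\dots,0,\sqrt k)^\T$. Then $\rho(o_0)$ conjugates $(D(d)U_g)^{\otimes k}$ to $\omega(g,d)$. Its environment factor fixes the vacuum and disappears under the partial trace. So by applying $\rho(o_0)^*$ before $k$ parallel queries and $\rho(o_0)$ after them, we implement the isometry $\phi\mapsto\omega(g,d)(\phi\otimes\vac)$ with the environments traced out.

Let $O=\rO(k-1)$ act on the first $k-1$ slots. It commutes with every $\omega(g,d)$. Let it also act on $L^2(O)$ by left translation, and trivially on $\cA$. The space available to the protocol after the queries is $\cH=L^2(O)\otimes\sF_m^{\otimes k}\otimes\cA$. The map
\[
J:\phi\longmapsto\big(o\mapsto\rho(o)\phi\big)
\]
is a unitary from $\sF_n^{\otimes k}\otimes\cA$ onto the space $\cI$ of $O$-invariants in $\cH\otimes\sF_{n-m}^{\otimes k}$, and it intertwines the operators $\omega(g,d)$. We use the input $\widetilde\psi=(o\mapsto\rho(o)\psi)$. Since $\widetilde\psi\otimes\vac=J(\psi\otimes\vac)$, the resulting state of $\cH$ and the environments is
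\begin{equation}\label{eq:J}
J\,\omega(g,d)(\psi\otimes\vac)\in\cI .
\end{equation}
The reduced state of $\rho(o_0)^*\widetilde\psi$ on the $k$ inputs has total mean photon number $T$. It is invariant under $o_0^{-1}Oo_0$, which contains all permutations of the queries. So each query receives $T/k$ photons on average.

Let $\sM$ be the measurement of the scheme followed by the map that takes an outcome to its output channel. If $(u,v)$ acts only on the environment, then $\Phi_{u\hat g,\,u\hat d+v}=\Phi_{\hat g,\hat d}$. By covariance, every effect $\sM(S)$ therefore commutes with these operators $\omega(u,v)$.

Assume that $n>m$. Write $\cH=\bigoplus_\sigma\cH_\sigma\otimes\sigma^*$ under $O$, and apply \eqref{eq:KV} to the first $k-1$ environments. As $(\sigma^*\otimes\sigma)^O$ is one-dimensional,
\[
\cI=\bigoplus_\sigma\cH_\sigma\otimes\cD_\sigma\otimes\sF_{n-m},
\]
where the last factor is the environment of the last slot. The displacements act irreducibly on that factor, and the nonzero $\cD_\sigma$ are irreducible and inequivalent. By Schur's lemma,
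\[
J\,\sM(S)J^*=\bigoplus_\sigma\sM_\sigma(S)\otimes1\otimes1
\]
for measurements $\sM_\sigma$ on the spaces $\cH_\sigma$, which we choose arbitrarily when $\cD_\sigma=0$. The measurement $\sM'=\bigoplus_\sigma\sM_\sigma\otimes1_{\sigma^*}$ acts on $\cH$ alone, and $\sM'(S)\otimes1$ restricts to $J\sM(S)J^*$ on $\cI$. By \eqref{eq:J}, it has the required law. If $n=m$, then $\cI\subset\cH$, and we extend $J\sM J^*$ arbitrarily to the orthogonal complement.
\end{proof}

\section{Two kinds of squeezed probes}\label{sec:probes}
Vacuum probes and Proposition~\ref{prop:meas} control the second quantity in \eqref{eq:goal}. We now construct probes for the first and the third.

\subsection{Two-mode squeezed vacua}
Add $m$ reference modes, and let $\iota:\bR^{2n}\to\bR^{2(n+m)}$ be the inclusion. Given $\ell\geq1$, choose $r\geq0$ with $\cosh2r=\ell$. Let $t\in G_{n+m}$ be the symmetric matrix that is the identity on the environment and acts on the $j$th input mode and the $j$th reference mode by
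\[
\begin{pmatrix}\cosh r\cdot I_2&\sinh r\cdot\mathrm{diag}(1,-1)\\ \sinh r\cdot\mathrm{diag}(1,-1)&\cosh r\cdot I_2\end{pmatrix}.
\]
In the state $U_t\vac$, the environment is in the vacuum and the input has mean photon number $m(\ell-1)/2$.

\begin{prop}\label{prop:t}
There are linear isometries $\iota_\pm$ with $t^{\pm1}\iota=\iota_\pm\Lambda_\ell$. For $h\in G_n$,
\[
\|t^{-1}(h\oplus I)t-I\|=\|h-I\|_\ell .
\]
\end{prop}
\begin{proof}
The first assertion follows from $\iota^\T t^{\pm2}\iota=\Lambda_\ell^2$. It gives
\[
t^{-1}(h\oplus I)t-I=t^{-1}\iota(h-I)\iota^\T t=\iota_-\Lambda_\ell(h-I)\Lambda_\ell\,\iota_+^\T .\qedhere
\]
\end{proof}

\subsection{Superpositions of squeezed vacua}
A bound on $\|h-I\|_\ell$ gives only $\|b(h)\|_F\lesssim\sqrt m/\ell$, which is too weak when $m$ is large. To do better, we squeeze the input by an amount $\xi$ held in superposition. The unknown transformation then writes a phase on the register holding $\xi$, and the gradient of this phase reveals $b(h)$.

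\begin{prop}\label{prop:grad}
Let $s\geq1$ be an integer and $0<\nu\leq m$. There are a unit vector $\psi\in\sF_m^{\otimes s}\otimes L^2(\fp_m)$, of total mean photon number $O(s\nu)$, and a measurement with outcome $\hat b\in\fp_m$, with the following property. If $\ell\geq1$ and $\|h-I\|_\ell\leq5$, then in the state $U_h^{\otimes s}(\psi\otimes\vac)$,
\[
\bE\|\hat b-b(h)\|_F^2\lesssim\frac{m^4}{s^2\nu}+\frac{\nu}{\ell^2}+\frac{m^2\eta^2}{s},
\qquad\eta=\begin{cases}\ell^{-1}&\text{if }n=m,\\ \ell^{-1/2}&\text{if }n>m.\end{cases}
\]
\end{prop}
\begin{proof}
Give $\fp_m$ the Frobenius inner product, and embed it in $\fp_n$ by $\xi\mapsto\xi\oplus0$. Let $\chi$ be the square root of the centered Gaussian density on $\fp_m$ with variance $\sigma^2=\nu/m^2\leq1/m$ in each coordinate. Write $\bE_\xi$ for integration against $\chi^2$. By \eqref{eq:net} and the Cauchy--Schwarz inequality, for each absolute constant $C$,
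\begin{equation}\label{eq:moments}
\bE_\xi\, e^{C\|\xi\|}\lesssim1,\qquad\bE_\xi\big[\|\xi\|_F^2\,e^{C\|\xi\|}\big]\lesssim\nu .
\end{equation}
Put $S_\xi=e^{-iH(\xi)}$ and $\psi(\xi)=\chi(\xi)(S_\xi\vac)^{\otimes s}$. Since $\tr\xi=0$, the mean photon number of $S_\xi\vac$ is $\frac14\tr(e^{2\xi}-I)\lesssim\|\xi\|_F^2e^{2\|\xi\|}$. This proves the assertion about the energy.

To measure, first apply $(S_\xi^*)^{\otimes s}$, controlled by $\xi$. The state becomes
\[
\Psi(\xi)=\chi(\xi)\,\phi(\xi)^{\otimes s},\qquad\phi(\xi)=S_\xi^*U_hS_\xi\vac .
\]
Then measure the commuting momenta $-i\partial_\zeta$, where $\zeta$ runs over an orthonormal basis of $\fp_m$. Call the result $\pi\in\fp_m$, and set $\hat b=4\pi\Omega/s$.

Let $w=e^{-\xi}he^\xi$, and fix the phase of $U_w$ by $U_w=S_\xi^*U_hS_\xi$. On Schwartz vectors, $\partial_\zeta S_\xi=-iS_\xi H(X_\zeta)$ with $X_\zeta=\int_0^1e^{-\tau\xi}\zeta e^{\tau\xi}\,d\tau$. By \eqref{eq:H},
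\[
-i\partial_\zeta\phi=U_wH(w^{-1}X_\zeta w-X_\zeta)\vac=\mu_\zeta\,\phi+\phi_\zeta^\perp,
\qquad\mu_\zeta=\tfrac14\tr\big(\Omega^\T X_\zeta\Delta(w)\big),
\]
where $\phi_\zeta^\perp$ is orthogonal to $\phi$. Put $\mu(\xi)=\sum_\zeta\mu_\zeta(\xi)\zeta$. Since $\chi$ and $\mu_\zeta$ are real, the product rule gives
\begin{equation}\label{eq:three}
\begin{aligned}
\bE\|\pi-s\mu(0)\|_F^2&=\sum_\zeta\big\|(-i\partial_\zeta-s\mu_\zeta(0))\Psi\big\|^2\\
&=\sum_\zeta\|\partial_\zeta\chi\|^2+s^2\,\bE_\xi\|\mu(\xi)-\mu(0)\|_F^2+s\sum_\zeta\bE_\xi\|\phi_\zeta^\perp\|^2 .
\end{aligned}
\end{equation}
The first sum on the last line is $m(m+1)/(4\sigma^2)\lesssim m^4/\nu$.

For the second term, note that $X_\zeta=PX_\zeta P$. So $\mu(\xi)$ is the orthogonal projection onto $\fp_m$ of
\begin{equation}\label{eq:mu}
\frac14\int_0^1e^{\tau\xi}\,\Delta(w)_{11}\,\Omega^\T e^{-\tau\xi}\,d\tau .
\end{equation}
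In particular, $\mu(0)=\frac14b(h)\Omega^\T$, so that $\|\hat b-b(h)\|_F=\frac4s\|\pi-s\mu(0)\|_F$. With $W=e^{-\xi}(h_{11}-I)e^\xi$ and $h_{12}$ the upper right block of $h$, we have
\[
\Delta(w)_{11}=W+W^\T+WW^\T+e^{-\xi}h_{12}h_{12}^\T e^{-\xi}.
\]
Every term contains a factor $h_{11}-I$, its transpose, or $h_{12}h_{12}^\T$, and each of these has operator norm $O(1/\ell)$. Also $\|e^{\tau\xi}-I\|_F\leq\|\xi\|_Fe^{\|\xi\|}$ for $|\tau|\leq1$. Replacing the exponentials in \eqref{eq:mu}, including those in $\Delta(w)_{11}$, by $I$ one at a time, we obtain
\[
\|\mu(\xi)-\mu(0)\|_F\lesssim\ell^{-1}\|\xi\|_F\,e^{C\|\xi\|}.
\]

For the third term, the $\fk_n$-part of a generator maps $\vac$ to a multiple of itself, and \eqref{eq:comm} controls the $\fp_n$-part. Using $X_\zeta=PX_\zeta P$ again,
\begin{align*}
\|\phi_\zeta^\perp\|&\leq\big\|w^{-1}[X_\zeta,w-I]\big\|_F\\
&\leq\|w^{-1}\|\,\|X_\zeta\|_F\,\big(\|P(w-I)\|+\|(w-I)P\|\big)\lesssim\eta\,e^{C\|\xi\|}.
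\end{align*}
By \eqref{eq:moments}, the right side of \eqref{eq:three} is $O(m^4/\nu+s^2\nu/\ell^2+sm^2\eta^2)$. Dividing by $s^2$ completes the proof.
\end{proof}

\section{The upper bounds}\label{sec:upper}
\subsection{The choice of parameters}\label{sec:param}
Fix $0<\theta\leq1$, and put $\lambda=E/\theta^2$ and $k_2=\lceil C_0(n+m)\rceil$. For channels ($n=3m$), take
\[
k_1=\lceil C_0n^2/\theta^2\rceil,\quad\ell=\lambda,\quad\nu=\min(\lambda,m),\quad
s=\begin{cases}m^2&\text{if }\lambda<m,\\0&\text{otherwise.}\end{cases}
\]
For unitaries ($n=m$), take $k_1=\lceil C_0m\rceil$ and
\[
\nu=\min(N,m),\quad\ell=\max(\lambda,\sqrt{\lambda\nu}),\quad
s=\begin{cases}\lceil m^2\sqrt{\lambda/N}\,\rceil&\text{if }N<m,\\0&\text{otherwise.}\end{cases}
\]
Substitution shows that in both cases
\begin{equation}\label{eq:param}
\frac{m^4}{s^2\nu}+\frac{\nu}{\ell^2}+\frac{m^2\eta^2}{s}\leq\frac3\lambda\quad\text{if }s>0,\qquad\quad\frac{m}{\ell^2}\leq\frac1\lambda\quad\text{if }s=0 .
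\end{equation}

Our vector $\psi$ is a tensor product. It has $k_1$ slots in the vacuum, $k_2$ slots in the two-mode squeezed state with parameter $\ell$, and $s$ slots in the state of Proposition~\ref{prop:grad}. The last slot holds one more two-mode squeezed state. All remaining slots are in the vacuum and will be discarded. The total mean photon number $T$ does not depend on how many of these there are, and we take
\begin{equation}\label{eq:k}
k=k_1+k_2+s+1+\lceil T/N\rceil,\qquad T\lesssim m^2\ell+s\nu .
\end{equation}

\subsection{The measurement}
\begin{prop}\label{prop:scheme}
There is a covariant scheme with this vector $\psi$ whose outcome satisfies \eqref{eq:goal} with probability at least $0.8$, for every $(g,d)$.
\end{prop}
\begin{proof}
The measurement has four steps, each using its own block of slots. Conditionally on the success of the earlier ones, each step succeeds with probability at least $0.95$. Put $\beta=n\sqrt{2C_0/k_1}$, so that $\beta\lesssim\theta$ in the case of channels.

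\emph{Step 1.} Apply Proposition~\ref{prop:meas} to the $k_1$ vacuum slots. If the outcome is $\bot$, return $\bot$. Otherwise call it $g_0$. On success, $h_0=g_0^{-1}g$ satisfies $\|h_0\|<2$ and $\|\Delta(h_0)\|_F<\beta$.

\emph{Step 2.} Apply $U_{g_0}^*$ to each of the next $k_2$ slots. Together with their reference modes, they now hold $k_2$ copies of $U_{(h_0\oplus I)t}\vac$. Apply Proposition~\ref{prop:meas} with $q=n+m$, and call the outcome $\gamma$. Let $g_1$ be the first element of a fixed dense sequence in $G_n$ such that
\[
\|g_1\|<2,\qquad\|\Delta(g_1)\|_F<\beta,\qquad\|\gamma^{-1}(g_1\oplus I)t\|<2 .
\]
If there is none, or if $\gamma=\bot$, put $g_1=I$. On success, $h_0$ satisfies these open conditions, so such an element exists. For $h_1=g_1^{-1}h_0$, we then have $\|t^{-1}(h_1\oplus I)t\|<4$ and $\Delta(h_1)=g_1^{-1}(\Delta(h_0)-\Delta(g_1))g_1^{-\T}$. By Proposition~\ref{prop:t} and \eqref{eq:ideal},
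\[
\|h_1-I\|_\ell\leq5,\qquad\|\Delta(h_1)\|_\ell\leq35,\qquad\|\Delta(h_1)\|_F\leq8\beta .
\]

\emph{Step 3.} If $s=0$, put $\hat b=0$. Otherwise, apply $U_{g_0g_1}^*$ to each of the next $s$ slots and make the measurement of Proposition~\ref{prop:grad}. Let $\hat b$ be the point nearest to its outcome, in Frobenius norm, of the convex set
\[
\{B\in\fp_m:\ \|B\|\leq35/\ell,\ \|B\|_F\leq8\beta\}.
\]
This set contains $b(h_1)$, so passing to the nearest point does not increase the error. By \eqref{eq:param} and Markov's inequality, in either case
\begin{equation}\label{eq:bhat}
\|\hat b-b(h_1)\|_F\lesssim\lambda^{-1/2}
\end{equation}
with probability at least $0.95$. Since $\arsinh$ is odd, $\arsinh\hat b$ lies in $\fp_m$. Define
\[
g_2=\exp\big(\tfrac12\arsinh\hat b\big)\oplus I,\qquad\hat g=g_0g_1g_2,\qquad h=\hat g^{-1}g=g_2^{-1}h_1 .
\]
Then $\|g_2^{-1}-I\|_\ell=\ell\|g_2^{-1}-I\|\lesssim1$, and hence $\|h-I\|_\lambda\leq\|h-I\|_\ell\lesssim1$.

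Let $F(x)=x+\sqrt{1+x^2}$. We have $g_2^2=F(\hat b)\oplus I$, and $\sqrt{I+\hat b^2}$ commutes with $\Omega$, so $b(g_2)=\hat b$. We claim that $\Theta=h_1h_1^\T-g_2^2$ satisfies $\|\Theta\|_F\lesssim\theta$. For channels, this follows from $\|\Delta(h_1)\|_F\leq8\beta$ and $\|\hat b\|_F\leq8\beta$. For unitaries, write $h_1h_1^\T=e^{2B}$ with $B\in\fp_m$. Then $b(h_1)=\sinh2B$, so $\Theta=F(b(h_1))-F(\hat b)$. The function $F$ is $2$-Lipschitz on $\bR$, and therefore on symmetric matrices in Frobenius norm, as one sees by expanding in the two eigenbases. So \eqref{eq:bhat} gives $\|\Theta\|_F\lesssim\lambda^{-1/2}\leq\theta$, which proves the claim. From $\Delta(h)=g_2^{-1}\Theta g_2^{-1}$, we now obtain
\[
\|\Delta(h)\|_F\lesssim\theta,\qquad\|b(h)\|_F\lesssim\|b(h_1)-\hat b\|_F+\|\Theta\|_F/\ell\lesssim\lambda^{-1/2}.
\]

\emph{Step 4.} Apply $U_{\hat g}^*$ to the last slot, and then $U_t^*$ to this slot and its reference modes. By Proposition~\ref{prop:t}, the resulting Gaussian state has mean $\sqrt k\,\iota_-\Lambda_\ell\hat g^{-1}d$ and a covariance $\Sigma$ with $\|\Sigma\|\lesssim1$. Heterodyne detection returns a Gaussian vector $z$ with this mean and with covariance $(\Sigma+I)/2$. Put
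\[
\hat d=k^{-1/2}\,\hat g\,\Lambda_\ell^{-1}\iota_-^\T z .
\]
Then $y=\hat g^{-1}(d-\hat d)$ satisfies $|\Lambda_\ell y|^2\lesssim m/k\leq1$ with probability at least $0.95$. For channels, $k\geq m^2/\theta^2$ gives $|y|\lesssim\theta$. For unitaries, $|y|=\ell^{-1/2}|\Lambda_\ell y|\lesssim\lambda^{-1/2}\leq\theta$. This establishes \eqref{eq:goal}.

It remains to check covariance. The four steps define a measurement on arbitrary states. If we first apply $\omega(u,v)$, the outcome $g_0$ of Step 1 is replaced by $ug_0$. The operators $U_u$ then cancel in Steps 2 and 3, so $g_1$ and $g_2$ are unaffected and $\hat g$ is replaced by $u\hat g$. In Step 4, the identity
\[
U_{u\hat g}^*D(\sqrt k\,v)U_u=D\big(\sqrt k\,(u\hat g)^{-1}v\big)U_{\hat g}^*,
\]
valid up to phase, shows that $z$ is translated by $\sqrt k\,\iota_-\Lambda_\ell(u\hat g)^{-1}v$. So $\hat d$ is replaced by $u\hat d+v$, as required.
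\end{proof}

\subsection{The number of queries}
\begin{thm}\label{thm:upper}
For $m\geq1$, $E\geq1$, $N>0$ and $0<\varepsilon\leq1$, the upper bounds in \eqref{eq:ch} and \eqref{eq:un} hold and are attained by non-adaptive protocols.
\end{thm}
\begin{proof}
Take $\theta=c\varepsilon$ with $c$ a small absolute constant. By Propositions~\ref{prop:scheme} and~\ref{prop:close}, the output of the scheme is within $\varepsilon$ of $\Phi_{g,d}$ with probability at least $0.8$. Proposition~\ref{prop:env} turns the scheme into a non-adaptive protocol of probe energy $T/k\leq N$. By \eqref{eq:k} and the choices in \S\ref{sec:param}, we have $k\lesssim m^2/\theta^2+m^2\lambda/N$ for channels, and $k\lesssim m+m^2(\lambda+\sqrt{\lambda\nu})/N$ for unitaries.
\end{proof}

\section{The lower bounds}\label{sec:lower}
\subsection{Counting dimensions}
After enlarging its memory, we may assume that a protocol starts from a pure state and applies isometries between queries. If its queries are to a unitary indexed by $X$, it ends in a unit vector $\psi_X$. Suppose that $X$ is uniform in a finite set $\cX$ and that a measurement $(\sM_X)$ identifies $X$ with probability at least $2/3$. For any orthogonal projection $\Pi$, we have $\sum_X\langle\Pi\psi_X,\sM_X\Pi\psi_X\rangle\leq\sum_X\tr(\Pi\,\sM_X)\leq\rank\Pi$. By the triangle inequality,
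\begin{equation}\label{eq:rank}
\sqrt{2/3}\leq\big(\rank\Pi/|\cX|\big)^{1/2}+\big(\bE_X\|(1-\Pi)\psi_X\|^2\big)^{1/2}.
\end{equation}

\begin{prop}\label{prop:pack}
Let $\cV$ be $\fk_m$ or $\fp_m$, and let $M=\dim\cV\geq m^2$. There is a finite set $\cX\subset\cV$ with $|\cX|\geq16^M$ such that $\|X\|\leq1$ and $\|X-X'\|_F\gtrsim\sqrt m$ for all distinct $X,X'\in\cX$.
\end{prop}
\begin{proof}
By \eqref{eq:net}, the set $\{\|X\|\leq C\sqrt m\}$ has standard Gaussian measure at least $1/2$ in $\cV$. A Frobenius ball of radius $r=m/100$ has measure at most $(2\pi)^{-M/2}$ times its volume, hence at most $(er^2/M)^{M/2}\leq32^{-M}$. So a maximal $r$-separated subset of the first set has at least $32^M/2\geq16^M$ elements. Divide it by $C\sqrt m$.
\end{proof}

\subsection{The mean polynomial degree}
\begin{prop}\label{prop:deg}
Let $\cX$ be as in Proposition~\ref{prop:pack}, and let $0<\delta\leq1$ and $N\geq0$. Suppose that a protocol of probe energy $N$ identifies a uniform $X\in\cX$ with probability at least $2/3$, using $k$ queries to $U_{\exp\delta X}$. Then
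\[
m^2\lesssim\begin{cases}k\delta N&\text{if }\cV=\fk_m,\\ k\delta\sqrt{(N+\delta^2m)(N+m)}&\text{if }\cV=\fp_m.\end{cases}
\]
\end{prop}
\begin{proof}
Give $\cX$ the uniform probability measure. Let $\cP_j\subset L^2(\cX)$ consist of the restrictions of complex polynomials of degree at most $j$ on $\cV$. Let $L$ be the operator equal to $j$ on $\cP_j\ominus\cP_{j-1}$, where $\cP_{-1}=0$. We regard the state of the protocol at any moment as a vector-valued function $\Psi$ of $X$, and we follow $\langle L\rangle=\langle\Psi,L\Psi\rangle$. It is initially zero, and the operations between queries do not change it.

At the end, let $\Pi$ project onto the span of the values of the component of $\Psi$ of degree at most $M$. Then $\rank\Pi\leq\dim\cP_M\leq\binom{2M}M\leq4^M$, and $\bE_X\|(1-\Pi)\psi_X\|^2\leq\langle L\rangle/M$. So \eqref{eq:rank} shows that the final value satisfies
\begin{equation}\label{eq:final}
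\langle L\rangle\geq\big(\sqrt{2/3}-1/2\big)^2M\geq m^2/10 .
\end{equation}

We now bound the effect of one query. Let $A(X)$ be an $m\times m$ matrix that is real-linear in $X$, with $\|A(X)\|\leq1$ on $\cX$. View it as a contraction $A$ on $L^2(\cX)\otimes\bC^m$. Both $A$ and $A^*$ raise the degree by at most one, so
\[
e^{i\tau L}Ae^{-i\tau L}=e^{i\tau}A_++A_0+e^{-i\tau}A_- .
\]
The Fourier coefficients $A_\pm$ are contractions. Hence $[L,A]=A_+-A_-$ has norm at most $2$.

A query is the evolution $e^{-i\tau H(X)}$ for $0\leq\tau\leq\delta$. During it, the derivative of $\langle L\rangle$ has absolute value $|\langle[L,H]\rangle|$. We may compute with vectors having finitely many photons at $\tau=0$. Indeed, $L$ is bounded, and truncating the photon number and renormalizing does not increase its mean, so the resulting bounds pass to the limit.

If $\cV=\fk_m$, we may take $H(X)=\sum A_{jl}(X)a_j^*a_l$, since a global phase does not affect the protocol. Then $\langle\bn\rangle\leq N$ throughout the query, and
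\[
|\langle[L,H]\rangle|=\Big|\sum_{j,l}\big\langle a_j\Psi,[L,A_{jl}]\,a_l\Psi\big\rangle\Big|\leq2N .
\]
If $\cV=\fp_m$, then $H(X)=K_X+K_X^*$, and similarly
\[
|\langle[L,H]\rangle|\leq\Big|\sum_{j,l}\big\langle a_j^*\Psi,[L,Z_{jl}]\,a_l\Psi\big\rangle\Big|\leq2\sqrt{\langle\bn\rangle(\langle\bn\rangle+m)} .
\]
Here the column of annihilation operators evolves to $Va+Wa^*$, for matrices with $\|V\|\leq\cosh\delta$ and $\|W\|\leq\sinh\delta$. So throughout the query,
\[
\langle\bn\rangle\leq\big(\sqrt N\cosh\delta+\sqrt{N+m}\,\sinh\delta\big)^2\lesssim N+\delta^2m .
\]
Integrating in $\tau$, summing over the $k$ queries, and comparing with \eqref{eq:final} gives the result.
\end{proof}

\subsection{Separation of the test channels}
\begin{prop}\label{prop:sep}
Let $X,X'\in\cX$ be distinct, and let $\Phi,\Phi'$ be the channels given by $U=e^{-i\delta H(X)}$ and $U'=e^{-i\delta H(X')}$. There is an absolute constant $c>0$ such that:
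\begin{enumerate}
\item If $\cV=\fk_m$, $E>0$ and $\delta\leq c$, then $\dist_E(\Phi,\Phi')\gtrsim\min(1,\sqrt{E\delta})$.
\item If $\cV=\fp_m$, $0\leq E\leq m$ and $\alpha:=\delta\sqrt{m(E+1)}\leq c$, then $\dist_E(\Phi,\Phi')\gtrsim\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $1\lesssim\|X-X'\|\leq2$. So the unitary matrix $e^{-\delta X'}e^{\delta X}=I+\delta(X-X')+O(\delta^2)$ has an eigenvalue $e^{i\tau}$ with $|\tau|\asymp\delta$ and $|\tau|\leq1$. Put $j=\lceil1/|\tau|\rceil$ and $p=\min(1/2,E/j)$. Use the input $\sqrt{1-p}\,\vac+\sqrt p\,|j\rangle$, where $|j\rangle$ has $j$ photons in the corresponding eigenmode. The squared trace distance of the outputs is $2p(1-p)(1-\cos j\tau)$. Since $1\leq j|\tau|\leq2$, this is $\gtrsim p\gtrsim\min(1,E\delta)$.

(2) Put $B=\delta(X-X')$ and $\kappa=\frac14\|B\|_F^2\gtrsim\delta^2m$. Let $\psi_j$ be the normalization of $(K_B^*)^j\vac$. By \eqref{eq:comm}, $\|K_B^*\psi_0\|^2=\kappa$, and for $j\geq1$,
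\[
\|K_B^*\psi_j\|^2\geq\kappa+\|K_B\psi_j\|^2\geq\kappa+|\langle\psi_{j-1},K_B\psi_j\rangle|^2=\kappa+\|K_B^*\psi_{j-1}\|^2 .
\]
Take $\psi=\psi_{\lfloor E/2\rfloor}$. It has at most $E$ photons, $H(B)\psi$ is orthogonal to $\psi$, and $\|H(B)\psi\|^2\geq(\lfloor E/2\rfloor+1)\kappa\gtrsim\alpha^2$.

Since $E\leq m$, Proposition~\ref{prop:K} shows that $\delta H(X)$ and $\delta H(X')$ have norm $O(\alpha)$ on vectors with at most $E+2$ photons. By Taylor's formula,
\[
U\psi=\psi+O(\alpha),\qquad U'\psi-U\psi=iH(B)\psi+O(\alpha^2).
\]
The trace distance of the outputs is the norm of the component of $U'\psi-U\psi$ orthogonal to $U\psi$. It is therefore at least $\|H(B)\psi\|-O(\alpha^2)\gtrsim\alpha$.
\end{proof}

\subsection{Probes of high energy}
The bounds of Proposition~\ref{prop:deg} become trivial as $N\to\infty$. The next one does not.

\begin{prop}\label{prop:linear}
For $\varepsilon\leq1/10$ and every finite $N$, we have $Q_{\mathrm{un}}(m,E,N,\varepsilon)\geq(m+1)/2$.
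\end{prop}
\begin{proof}
Fix a successful protocol with $k$ queries. For an integer $R\geq1$, let $\cX$ be the set of symmetric $m\times m$ matrices with entries in $\{1,\dots,R\}$. For $A\in\cX$, let $V_A$ be the Gaussian unitary given by multiplication by $e^{ix^\T Ax/2}$. If $A\neq A'$, then
\[
|\langle0|V_A^*V_{A'}\vac|^2=\det\big(I+\tfrac14(A-A')^2\big)^{-1/2}\leq(5/4)^{-1/2}.
\]
The two channels are thus at distance more than $0.3$, so the protocol identifies $A$ with probability at least $2/3$.

For $r,\gamma>0$, partition the ball $|x|\leq r$ into at most $(C'R)^m$ cells of diameter at most $\gamma/R$, with $C'$ independent of $R$. Let $V_A'$ be multiplication by the function that vanishes outside the ball and equals, on each cell, the value of $e^{ix^\T Ax/2}$ at a fixed point of that cell. Since $|x|^2\leq2\bn+m$, a unit vector $\phi$ of mean photon number at most $N$ satisfies
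\[
\|(V_A-V_A')\phi\|\leq mr\gamma+\sqrt{2N+m}/r .
\]
Choose $r$ and $\gamma$, independently of $R$, so that this is at most $1/(2k)$. Replace the queries by the contractions $V_A'$ one at a time, starting from the last. The final vector changes by at most $1/2$. Expanding each $V_A'$ over the cells, we see that the new final vector lies in a space of dimension at most $(C'R)^{mk}$ that does not depend on $A$. By \eqref{eq:rank}, $R^{m(m+1)/2}\leq10\,(C'R)^{mk}$. Now let $R\to\infty$.
\end{proof}

\subsection{Completion of the proof}
\begin{thm}\label{thm:lower}
There is an absolute constant $\varepsilon_0>0$ such that the lower bounds in \eqref{eq:ch} and \eqref{eq:un} hold for all $m\geq1$, $E\geq1$, $N>0$ and $0<\varepsilon\leq\varepsilon_0$.
\end{thm}
\begin{proof}
A successful protocol identifies, with probability at least $2/3$, each member of a finite family of channels with pairwise distances greater than $2\varepsilon$. Below, $C$ is a large absolute constant, and $\varepsilon_0$ is small in terms of $C$.

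First take $\cV=\fk_m$ and $\delta=C\varepsilon^2/E$. The channels are separated by Proposition~\ref{prop:sep}(1). Proposition~\ref{prop:deg} gives $k\gtrsim m^2E/(N\varepsilon^2)$ for both classes.

Next take $\cV=\fp_m$ and $\delta=C\varepsilon/\sqrt m$, and consider the Gaussian channels that discard their input and prepare $U_{\exp\delta X}\vac$. They are separated by the case $E=0$ of Proposition~\ref{prop:sep}(2). A query to such a channel can be simulated by a query to $U_{\exp\delta X}$ on the vacuum. So Proposition~\ref{prop:deg} applies with $N=0$ and recovers the bound $k\gtrsim m^2/\varepsilon^2$ of \cite{CFG}. This proves the lower bound in \eqref{eq:ch}.

In \eqref{eq:un}, the first term is supplied by Proposition~\ref{prop:linear}. The third is at most the second unless $E<\min(N,m)$. In that case, take $\cV=\fp_m$ and $\delta=C\varepsilon/\sqrt{mE}$. The unitary channels are separated by Proposition~\ref{prop:sep}(2), and $\delta^2m\leq1\leq N$. Proposition~\ref{prop:deg} gives
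\[
k\gtrsim\frac{m^2\sqrt{mE}}{\varepsilon\sqrt{N(N+m)}}\asymp\frac{m^2\sqrt{E\min(N,m)}}{N\varepsilon}.\qedhere
\]
\end{proof}

\begin{rmk}
The lower bound in \eqref{eq:ch} uses only channels with $\|\mathsf X\|\leq1$, $\|\mathsf Y\|\leq2$ and $d=0$. Thus a promise of bounded gain, noise and displacement that allows these channels changes the cost of learning a Gaussian channel by at most a constant factor.
\end{rmk}

\begin{thebibliography}{YNU$^+$25}

\bibitem[BL76]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem[CEGH08]{CEGH1} F. Caruso, J. Eisert, V. Giovannetti, and A. S. Holevo, \emph{Multi-mode bosonic Gaussian channels}, New J. Phys. \textbf{10} (2008), 083030.

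\bibitem[CEGH11]{CEGH2} F. Caruso, J. Eisert, V. Giovannetti, and A. S. Holevo, \emph{Optimal unitary dilation for bosonic Gaussian channels}, Phys. Rev. A \textbf{84} (2011), 022306.

\bibitem[CFG$^+$26]{CFG} S. Chen, M. Fanizza, F. Girardi, L. Lami, F. A. Mele, M. Walter, and F. Witteveen, \emph{Optimal tomography of bosonic and fermionic Gaussian states}, arXiv:2607.11847.

\bibitem[CGO$^+$26]{CGOYZ} K. Chen, F. Girardi, A. Oufkir, N. Yu, and Z. Zhang, \emph{Quantum channel tomography: optimal bounds and a Heisenberg-to-classical phase transition}, arXiv:2604.17369.

\bibitem[CYZ25]{CYZ} K. Chen, N. Yu, and Z. Zhang, \emph{Quantum channel tomography and estimation by local test}, arXiv:2512.13614.

\bibitem[Dix77]{Dixmier} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem[DLP01]{DLP} G. M. D'Ariano, P. Lo Presti, and M. G. A. Paris, \emph{Using entanglement improves the precision of quantum measurements}, Phys. Rev. Lett. \textbf{87} (2001), 270404.

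\bibitem[FGGS99]{FGGS} E. Farhi, J. Goldstone, S. Gutmann, and M. Sipser, \emph{Bound on the number of functions that can be distinguished with $k$ quantum queries}, Phys. Rev. A \textbf{60} (1999), 4331--4333.

\bibitem[FIL$^+$25]{FILMM} M. Fanizza, V. Iyer, J. Lee, A. A. Mele, and F. A. Mele, \emph{Efficient learning of bosonic Gaussian unitaries}, arXiv:2510.05531.

\bibitem[Fol89]{Folland} G. B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Stud. 122, Princeton University Press, 1989.

\bibitem[GMZ$^+$25]{GMZFL} F. Girardi, F. A. Mele, H. Zhao, M. Fanizza, and L. Lami, \emph{Random Stinespring superchannel: converting channel queries into dilation isometry queries}, arXiv:2512.20599.

\bibitem[HKOT23]{HKOT} J. Haah, R. Kothari, R. O'Donnell, and E. Tang, \emph{Query-optimal estimation of unitary channels in diamond distance}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

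\bibitem[Jor05]{Jordan} S. P. Jordan, \emph{Fast quantum algorithm for numerical gradient estimation}, Phys. Rev. Lett. \textbf{95} (2005), 050501.

\bibitem[KV78]{KV} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978), 1--47.

\bibitem[LKK$^+$08]{Lobino} M. Lobino, D. Korystov, C. Kupchak, E. Figueroa, B. C. Sanders, and A. I. Lvovsky, \emph{Complete characterization of quantum-optical processes}, Science \textbf{322} (2008), 563--566.

\bibitem[Mel26]{Mele} F. A. Mele, \emph{Advances in quantum learning theory with bosonic systems}, arXiv:2605.08082.

\bibitem[Sen26]{Senge} S. Senge, \emph{LAIF: Autoresearch for the rest of us. A framework for open computational problems, with its results of October and November 2026}, arXiv:2612.01141.

\bibitem[Shi18]{Shirokov} M. E. Shirokov, \emph{On the energy-constrained diamond norm and its application in quantum information theory}, Probl. Inf. Transm. \textbf{54} (2018), 20--33.

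\bibitem[Win17]{Winter} A. Winter, \emph{Energy-constrained diamond norm with applications to the uniform continuity of continuous variable channel capacities}, arXiv:1712.10267.

\bibitem[WYH$^+$13]{Wang} X.-B. Wang, Z.-W. Yu, J.-Z. Hu, A. Miranowicz, and F. Nori, \emph{Efficient tomography of quantum-optical Gaussian processes probed with a few coherent states}, Phys. Rev. A \textbf{88} (2013), 022101.

\bibitem[YNU$^+$25]{YNUTM} S. Yoshida, R. Niwa, T. Utsumi, R. Takagi, and M. Murao, \emph{Random dilation superchannel}, arXiv:2512.21260.

\end{thebibliography}

\end{document}
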